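\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\cB}{\overline{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The uniqueness problem for infinity ground states\\ in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions of
$$
\min\{|Du|-\Lambda u,\,-\Delta_\infty u\}=0
$$
that vanish on the boundary of a bounded domain of inradius $R=1/\Lambda$. We prove that such a solution is determined by its values on an explicit set, defined through the normals of length $R$ to the boundary. Consequently, in a Baire generic domain of any dimension, the solution is unique up to a factor and the first eigenfunctions of the $p$-Laplacian converge to it as $p\to\infty$. We also construct two exceptional smooth domains. In the first, uniqueness fails although there is only one largest inscribed ball. In the second, the $p$-eigenfunctions do not converge. This gives a negative answer to the question of whether variational infinity ground states are unique.
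\end{abstract}

\tableofcontents

\section{Introduction}
Let $\Om\subset\R^n$, $n\ge2$, be a bounded domain. Put $d(x)=\dist(x,\R^n\setminus\Om)$, $R=\max d$ and $\Lambda=1/R$. Our subject is the uniqueness of solutions of the gradient constrained eigenvalue problem
\begin{equation}\label{PDE}
\min\{|Du|-\Lambda u,\,-\Delta_\infty u\}=0,\quad x\in\Om,
\end{equation}
where $\Delta_\infty u=D^2u\,Du\cdot Du$. A {\it ground state} is a viscosity solution $u\in C(\overline\Om)$ that is positive in $\Om$ and vanishes on $\partial\Om$.

The problem arises from the eigenvalues
\begin{equation}\label{Ray}
\lambda_p(\Om)=\min_{0\neq w\in W^{1,p}_0(\Om)}\frac{\int_\Om|Dw|^p\,dx}{\int_\Om|w|^p\,dx},\quad p>n.
\end{equation}
Let $u_p$ be the positive minimizer with $\max u_p=1$. Juutinen, Lindqvist and Manfredi \cite{JLM} proved that every sequence $p\to\infty$ has a subsequence along which $u_p$ converges uniformly to a ground state. Such limits are called {\it variational} ground states. Two questions result: in which domains is the ground state unique up to a factor, and does the whole family $u_p$ converge?

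Our main result answers both questions for a typical domain.

\begin{thm}\label{generic}
Let $\Om_0\subset\R^n$ be a bounded domain with $C^\infty$ boundary and let $\ell\ge1$ be an integer. Let $\mathcal E$ be the space of $C^\ell$ embeddings $\Phi:\overline{\Om}_0\to\R^n$, with the $C^\ell$ topology. For all $\Phi$ in a dense $G_\delta$ subset of $\mathcal E$, the domain $\Phi(\Om_0)$ has exactly one ground state $u$ with $\max u=1$, and $u_p\to u$ uniformly as $p\to\infty$.
\end{thm}

The method has a parallel in Hynd's comparison principle for the eigenvalue problem of singular ergodic control \cite{H}. He doubles the variables and weights the subsolution so that, at a maximum point, the gradient constraint is inactive and the two second order inequalities can be combined. For \eqref{PDE}, the literal analogue is to weight $\log u$ by a factor less than one. This does make the constraint inactive, but it destroys the inequality $\Delta_\infty u\ge0$. We instead couple the two variables, and minimize
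$$
\frac{v(y)}{u(x)}\quad\text{subject to}\quad |x-y|\le\epsilon u(x).
$$
A minimizing pair can then be moved along a straight line until the constraint becomes active. This can happen only at points of a special kind.

Call $b\in\partial\Om$ a {\it foot} of $x\in\Om$ if
\begin{itemize}
\item $|b-x|=R$ and the half-open segment $[x,b)$ lies in $\Om$, and
\item in case $\Om$ is a $C^1$ domain near $b$, we have $b-x=R\nu(b)$, where $\nu$ is the outer unit normal.
\end{itemize}
Call $x$ a {\it hub} if it lies in the convex hull of its feet. The set of hubs depends only on $\Om$.

\begin{thm}\label{hubthm}
Let $\Om$ be any bounded domain, $u$ a ground state and $v$ a positive supersolution of \eqref{PDE}. If $u\le v$ at every hub, then $u\le v$ in $\Om$. In particular, two ground states that agree at the hubs are equal.
\end{thm}

Two examples show the limits of these theorems. Every point of the {\it high ridge} $\{d=R\}$ is a hub, and one might expect the values on the high ridge to determine a ground state. They do not.

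\begin{thm}\label{oneball}
For each $n\ge2$ there is a bounded $C^\infty$ domain in $\R^n$ whose high ridge is a single point and which has two linearly independent ground states.
\end{thm}

The second example shows that the limit $p\to\infty$ need not select a ground state.

\begin{thm}\label{nonconv}
For each $n\ge2$ there is a bounded $C^\infty$ domain in $\R^n$ with two linearly independent variational ground states. In this domain $u_p$ has no limit as $p\to\infty$.
\end{thm}

The uniqueness question goes back to \cite{JLM}, where a comparison principle is proved in compactly contained subdomains. The only published global uniqueness theorem that we know of is due to Yu \cite{Y}. It assumes that $d$ is itself a ground state and that the high ridge is connected. In the plane, the first assumption forces $\Om$ to be a disk or a tubular neighborhood of a curve; see \cite{CF}. Hynd, Smart and Yu \cite{HSY} showed that uniqueness fails in a symmetric dumbbell. That domain has two largest inscribed balls, and the additional ground states found there are not variational. Uniqueness of variational ground states is listed as an open problem in \cite[Remark 2.6]{BBT}. A maximal ground state is constructed in \cite{DRS}, and variational ground states of convex domains are studied in \cite{CF,LL}. We make no use of convexity.

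Several of our tools are borrowed. Comparison with cones and the increasing slope estimate are due to Crandall, Evans and Gariepy \cite{CEG}. The use of extrema over balls to prove comparison for $\Delta_\infty$ comes from \cite{AS,ACJS}. Lemma \ref{patch} adapts the patching method of Crandall, Gunnarsson and Wang \cite{CGW}. Both examples use a thin neck to separate two chambers, as in \cite{HSY}. The alternation of scales in Section \ref{limsec} resembles the one used by van Enter and Ruszel \cite{ER} for zero temperature limits of Gibbs measures.

\bigskip
\noindent{\bf Geometric interpretation of the hubs.} The cone $c\,(R-|x-x_0|)$ solves \eqref{PDE} in $B_R(x_0)$, including at the vertex, for every $c>0$. A place where such a cone can stand is thus a possible source of a free parameter. Theorem \ref{hubthm} says that every free parameter arises at a place where a balanced family of the generators of the cone reaches the boundary. The ball $B_R(x_0)$ need not lie in $\Om$, because a piece of $\partial\Om$ inside the ball may be shielded by a region where the solution is above the cone. This is how Theorem \ref{oneball} is proved. As a uniqueness set, the set of hubs plays the role that the Aubry set plays for first order Hamilton--Jacobi equations \cite{FS}.

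\section{Comparison of ground states}\label{compsec}
In this section we prove Theorem \ref{hubthm}. After a dilation we may assume that $R=\Lambda=1$.

\begin{defn}
A function $u\in C(\Om)$ is a {\it subsolution} of \eqref{PDE} if
$$
\min\{|D\varphi(x)|-u(x),\,-\Delta_\infty\varphi(x)\}\le0
$$
whenever $\varphi$ is $C^2$ near $x\in\Om$ and $u-\varphi$ has a local maximum at $x$. It is a {\it supersolution} if the reverse inequality holds whenever $u-\varphi$ has a local minimum at $x$. A {\it solution} has both properties.
\end{defn}

We refer to \cite{CIL} for the general theory of viscosity solutions.

\subsection{Basic estimates}
A subsolution obeys a strong comparison principle with cones that are steep enough.

\begin{lem}\label{cone}
Let $u$ be a subsolution.\\
(i) If $u\in C(\overline\Om)$, $u\le1$, and $u=0$ on $\partial\Om$, then $u\le d$.\\
(ii) Suppose that $\cB_r(z)\subset\Om$, $0<|x-z|<r$, $\tau>0$ and
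\begin{equation}\label{coneineq}
u(\xi)\le u(x)+\tau\,(|\xi-z|-|x-z|),\quad \xi\in\cB_r(z).
\end{equation}
If $u(x)\le\tau$, then equality holds at $\xi=z$. If $u(x)<\tau$, then equality also holds at some $\xi\in\cB_r(z)$ with $|\xi-z|>|x-z|$.
\end{lem}

\begin{proof}
1. Let $g$ satisfy $g'>0$ and $g''<0$. Away from $z$ we have $\Delta_\infty\, g(|\cdot-z|)=(g')^2g''<0$. Hence $u-g(|\cdot-z|)$ has no local maximum at a point $\xi\in\Om\setminus\{z\}$ where $g'(|\xi-z|)>u(\xi)$.

For $(i)$, take $z\in\partial\Om$ and $g(t)=\tau t-\eta t^2$, with $\tau>1$ and $\eta>0$ so small that $g'>1$ on $[0,\diam\Om]$. The maximum of $u-g(|\cdot-z|)$ is attained on $\partial\Om$, so $u\le\tau|\cdot-z|$. Let $\tau\to1$ and minimize over $z$.

2. For $(ii)$, put $\alpha=|x-z|$. Suppose that $u(x)\le\tau$ and $u(z)<u(x)-\tau\alpha$. Choose $\tau'>\tau$ with $u(z)<u(x)-\tau'\alpha$. Then choose $\rho\in(\alpha,r)$ with $u(x)+\tau(\rho-\alpha)<\tau'$, and set
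$$
g(t)=u(x)+\tau'(t-\alpha)-\eta(t-\alpha)^2 .
$$
For small $\eta>0$, the function $u-g(|\cdot-z|)$ is negative at $z$ and on $\partial B_\rho(z)$, and it vanishes at $x$. Moreover $g'$ is positive and exceeds $\max_{\cB_\rho(z)}u$ on $[0,\rho]$. This contradicts step 1.

3. Suppose that $u(x)<\tau$, and choose $\rho\in(\alpha,r)$ with $u(x)+\tau(\rho-\alpha)<\tau$. Assume that \eqref{coneineq} is strict on $\partial B_\rho(z)$, and set $g(t)=u(x)+\tau(t-\alpha)-\eta t^2$. For small $\eta>0$, the function $u-g(|\cdot-z|)$ is nonpositive at $z$ and on $\partial B_\rho(z)$, and it is positive at $x$. This again contradicts step 1.
\end{proof}

A supersolution $v$ satisfies $-\Delta_\infty v\ge0$ in the viscosity sense. Set
$$
m(x,r)=\min_{\cB_r(x)}v,\qquad S(x)=\lim_{r\to0^+}\frac{v(x)-m(x,r)}{r}.
$$
We call $S$ the {\it slope} of $v$. The following facts hold for every $v\in C(\Om)$ with $-\Delta_\infty v\ge0$; see \cite{CEG,C}.
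\begin{itemize}
\item[(a)] $v$ is locally Lipschitz, and $r\mapsto m(x,r)$ is concave on $[0,d(x))$.
\item[(b)] $S$ is finite and upper semicontinuous.
\item[(c)] If $0<|y-x|=r<d(x)$ and $v(y)=m(x,r)$, then $S(y)\ge (v(x)-v(y))/r\ge S(x)$.
\end{itemize}
Differentiating $v$ along a polygonal path $\gamma\subset\Om$ from $x$ to $y$ gives
\begin{equation}\label{path}
v(x)-v(y)\le\int_\gamma S\,dl.
\end{equation}
If $v\ge0$, then (a) also gives
\begin{equation}\label{harnack}
m(x,r)\ge\Big(1-\frac r{d(x)}\Big)v(x),\qquad S(x)\le\frac{v(x)}{d(x)}.
\end{equation}
Thus a nonnegative supersolution is either positive or identically zero. A supersolution with $0\le v\le d$, extended by zero, is $1$-Lipschitz on $\R^n$.

\begin{lem}\label{super}
Let $v$ be a positive supersolution.\\
(i) $S\ge v$. In particular, $v$ has no local minimum.\\
(ii) The function $r\mapsto m(x,r)/(1-r)$ is nonincreasing on $[0,d(x))$.\\
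(iii) If $0<r<d(x)$ and $y$ minimizes $v$ on $\cB_r(x)$, then $|y-x|=r$ and
\begin{align}
v(z)&\le v(y)+S(y)|z-y|, && z\in[x,y],\label{seg}\\
m(x,t)&\le v(y)-S(y)(t-r), && 0\le t<d(x).\label{support}
\end{align}
\end{lem}

\begin{proof}
$(i)$ If $S(x)<v(x)$, then $S\le\kappa<v$ on a ball about $x$, for some constant $\kappa$. By \eqref{path}, $v$ is $\kappa$-Lipschitz on this ball. A sufficiently steep paraboloid touches $v$ from below at an interior point of the ball, and its gradient there has length at most $\kappa$. This is impossible for a supersolution.

$(ii)$ By (a) and $(i)$, $m(x,t)\le v(x)-tS(x)\le(1-t)S(x)$. For $t<r$, concavity then gives
$$
m(x,r)\le m(x,t)-(r-t)S(x)\le\frac{1-r}{1-t}\,m(x,t).
$$

$(iii)$ By $(i)$, $|y-x|=r$. If $z\in[x,y)$, then $y$ minimizes $v$ on $\cB_{|z-y|}(z)$, so (c) gives \eqref{seg}. This implies \eqref{support} for $t\le r$. For $t>r$, we have $m(x,t)\le m(y,t-r)\le v(y)-(t-r)S(y)$.
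\end{proof}

\subsection{A lower bound on the slope}
The infimum of $v/u$ might be approached only at $\partial\Om$. To prevent this, we replace $v$ by a nearby supersolution whose slope is bounded away from zero.

\begin{lem}\label{patch}
Let $v$ be a positive supersolution and $s>0$. There is a supersolution $w$ with $v\le w\le\max\{v,s\}$ whose slope is everywhere at least $s$.
\end{lem}

\begin{proof}
1. Put $M=\max\{S,s\}$ and $g=Mv/S$, and define
$$
w(x)=\inf\Big\{\int_\gamma M\,dl+g(y)\Big\}.
$$
The infimum is over all $y\in\Om$ and all polygonal paths $\gamma\subset\Om$ from $x$ to $y$, including the constant path. By \eqref{path} and Lemma \ref{super}$(i)$,
$$
v\le w\le g\le M.
$$
Hence $w=v$ on $\{S\ge s\}$, and $w\le s$ on the open set $U=\{S<s\}$. Also, $w$ is $\kappa$-Lipschitz on any ball in $\Om$ on which $M\le\kappa$.

2. We claim that for each $x\in\Om$ and all small $r>0$,
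\begin{equation}\label{descent}
\min_{\cB_r(x)}w\le w(x)-rM(x).
\end{equation}
If $x\notin U$, let $y$ minimize $v$ on $\cB_r(x)$. By (c), $y\notin U$. So $w(y)=v(y)\le v(x)-rS(x)$, which is \eqref{descent}.

If $x\in U$, take $r$ with $\cB_{2r}(x)\subset U$. Suppose that a competing path ends at $y\in B_r(x)$, and let $y'$ minimize $v$ on $\cB_r(y)$. Then $S(y')\ge S(y)$ and $v(y')\le v(y)-rS(y)$, so $g(y')\le g(y)-sr$. Appending $[y,y']$ to the path therefore does not increase its cost. Since $g>0$, finitely many such steps take the endpoint out of $B_r(x)$. We may thus restrict the infimum to paths that meet $\partial B_r(x)$, and \eqref{descent} follows.

3. Let $w-\varphi$ have a local minimum at $x$. Since $M$ is upper semicontinuous, step 1 gives $|D\varphi(x)|\le M(x)$. By \eqref{descent}, there are vectors $h_r$ with $|h_r|\le r$ and
$$
D\varphi(x)\cdot h_r+\tfrac12D^2\varphi(x)h_r\cdot h_r\le-rM(x)+o(r^2).
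$$
It follows that $|D\varphi(x)|=M(x)\ge w(x)$ and that $h_r/r\to-D\varphi(x)/M(x)$. As the first term on the left is at least $-rM(x)$, we also obtain $\Delta_\infty\varphi(x)\le0$. So $w$ is a supersolution, and its slope is at least $s$ by \eqref{descent}.
\end{proof}

\subsection{Doubling the variables}

\begin{prop}\label{comparison}
Let $u$ be a ground state with $\max u=1$, and let $v$ be a positive supersolution with slope $S\ge s>0$. For each $0<\epsilon<1/2$ there is a hub $x^*$ such that
$$
(1-\epsilon)\,\frac{v(x^*)}{u(x^*)}\,u\le v\quad\text{in }\Om.
$$
\end{prop}

\noindent{\it Motivation.} The following formal computation is not used in the proof. Suppose that $u$ and $v$ are smooth and that $(x,y)$ minimizes $v(y)/u(x)$ subject to $|x-y|\le\epsilon u(x)$. By the Lagrange multiplier rule, both gradients point from $y$ to $x$, and
$$
\frac{u(x)}{|Du(x)|}=\frac{v(y)}{|Dv(y)|}+|x-y|.
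$$
The equation at $y$ only bounds the first term on the right by $1$. But $y$ minimizes $v$ on a whole ball about $x$, and Lemma \ref{super} then bounds the entire right side by $1$. So $|Du(x)|\ge u(x)$. While this inequality is strict, we have $\Delta_\infty u\ge0\ge\Delta_\infty v$, and the pair can slide along the line through $x$ and $y$.

\begin{proof}[Proof of Proposition \ref{comparison}]
1. {\it Extremal pairs.} Let
$$
P=\{(x,y):x\in\Om,\ |x-y|\le\epsilon u(x)\}.
$$
Since $u\le d$, the set $P\cap\{u(x)\ge a\}$ is a compact subset of $\Om\times\Om$ for each $a>0$. Suppose that $k>0$ and $c\ge0$ satisfy
\begin{equation}\label{kc}
ku(x)-v(y)\le c,\quad (x,y)\in P.
\end{equation}
Call a pair in $P$ {\it extremal} if it gives equality.

Let $(x,y)$ be extremal and put $r=\epsilon u(x)$. Then $y$ minimizes $v$ on $\cB_r(x)$, so $y=x+r\theta$ with $|\theta|=1$. Define
$$
\sigma=S(y),\qquad \tau=\frac{\sigma}{k+\epsilon\sigma},
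$$
and note that $0<\epsilon\tau<1$. By Lemma \ref{super}$(ii)$ and \eqref{seg},
\begin{equation}\label{chain}
v(y)\le(1-r)v(x)\le(1-r)(v(y)+\sigma r),\quad\text{and hence}\quad v(y)+\sigma r\le\sigma.
\end{equation}

Fix $0<\alpha<r$ and let $z=x+\alpha\theta$. Since $2r<d(x)$, we have $\cB_r(z)\subset\Om$. We claim that
\begin{equation}\label{star}
u(\xi)\le u(x)+\tau\,(|\xi-z|-\alpha),\quad\xi\in\cB_r(z),
\end{equation}
and that equality can hold only if $\xi$ is the first entry of an extremal pair.

Put $\beta=\epsilon u(\xi)-|\xi-z|$. If $\beta<0$, then
$$
\epsilon u(\xi)<|\xi-z|\le r+\epsilon\tau\,(|\xi-z|-\alpha),
$$
because $(1-\epsilon\tau)|\xi-z|+\epsilon\tau\alpha\le r$. In this case \eqref{star} is strict. If $\beta\ge0$, then $\cB_\beta(z)\subset\cB_{\epsilon u(\xi)}(\xi)\subset\Om$. Since $y$ minimizes $v$ on $\cB_{r-\alpha}(z)$, inequalities \eqref{kc} and \eqref{support} give
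$$
ku(\xi)-c\le m(z,\beta)\le ku(x)-c-\sigma(\beta-r+\alpha).
$$
This rearranges to $(k+\epsilon\sigma)(u(\xi)-u(x))\le\sigma(|\xi-z|-\alpha)$, which is \eqref{star}. In the case of equality, $\xi$ and a minimizer of $v$ on $\cB_\beta(z)$ form an extremal pair. The claim is proved.

\smallskip
2. {\it The highest pair.} Pick $x_0$ with $u(x_0)=1$, and set
$$
a=\min\Big\{1,\frac{s}{v(x_0)+\epsilon s}\Big\},\qquad k=\min_{P\cap\{u(x)\ge a\}}\frac{v(y)}{u(x)},\qquad c=\sup_P\,(ku(x)-v(y)).
$$
Then $0<k\le v(x_0)$ and $c\ge0$. Extremal pairs exist. If $c=0$, this follows from the choice of $k$. If $c>0$, it follows from compactness, since $u(x)\ge c/(2k)$ eventually along a maximizing sequence. By compactness again, there is an extremal pair $(x^*,y^*)$ for which $u(x^*)$ is largest.

For any extremal pair with first entry $x^*$, we must have $u(x^*)\ge\tau$. Otherwise \eqref{star} and Lemma \ref{cone}$(ii)$ would produce an extremal pair with a larger value of $u$. Since $\sigma\ge s$, we have $\tau\ge a$. Thus $u(x^*)\ge a$, and the definition of $k$ gives $c=0$.

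Now that $c=0$, \eqref{chain} shows that every extremal pair satisfies
\begin{equation}\label{length}
\frac{u(x)}{\tau}=\frac{v(y)+\sigma r}{\sigma}\le1.
\end{equation}
For pairs with first entry $x^*$, equality therefore holds in \eqref{length}, and hence throughout \eqref{chain}. Writing $r^*=\epsilon u(x^*)$, we find that all such pairs satisfy
\begin{equation}\label{top}
\tau=u(x^*),\qquad\sigma=v(x^*),\qquad ku(x^*)=m(x^*,r^*)=(1-r^*)v(x^*).
\end{equation}
In particular $k\ge(1-\epsilon)v(x^*)/u(x^*)$. Taking $y=x$ in \eqref{kc} gives $ku\le v$.

It remains to show that $x^*$ is a hub. Let $\Theta$ be the nonempty compact set of unit vectors $\theta$ for which $v(x^*+r^*\theta)=m(x^*,r^*)$. These are exactly the directions of the extremal pairs with first entry $x^*$.

\smallskip
3. {\it Sliding to the boundary.} Let $(x,y)$ be any extremal pair and let $z=x+\alpha\theta$ with $0<\alpha<r$. By \eqref{star}, \eqref{length} and Lemma \ref{cone}$(ii)$,
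$$
u(z)=u(x)-\tau\alpha.
$$
Put $h=(1-\epsilon\tau)\alpha$, so that $|z-y|+h=\epsilon u(z)$ and $\sigma h=k\tau\alpha$. Let $y'$ minimize $v$ on $\cB_h(y)$. Then $(z,y')\in P$ and
$$
v(y')\le v(y)-\sigma h=ku(z).
$$
So $(z,y')$ is extremal. Hence $|z-y'|=\epsilon u(z)=|z-y|+h$, which forces $y'=z+\epsilon u(z)\theta$.

The new pair has the same direction $\theta$, and the argument applies to it in turn. The two intervals on which $u$ is found to be affine overlap, so the new pair also has the same $\tau$. Each step with $\alpha=r/2$ multiplies $u$ by $1-\epsilon\tau/2$. Starting from $x^*$, where $\tau=u(x^*)$, we conclude that for every $\theta\in\Theta$
\begin{equation}\label{spoke}
x^*+t\theta\in\Om\quad\text{and}\quad u(x^*+t\theta)=\tau(1-t),\qquad 0\le t<1.
\end{equation}
Since $u$ vanishes at $x^*+\theta$, this point lies on $\partial\Om$. Moreover, \eqref{star} gives
\begin{equation}\label{spokecone}
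u(\xi)\le u(z)+\tau|\xi-z|\quad\text{if }z=x^*+t\theta,\ \ 0<t<1,\ \ |\xi-z|\le\epsilon u(z).
\end{equation}

\smallskip
4. {\it The directions are balanced.} In this step we write $x,r$ for $x^*,r^*$. By \eqref{top} and (a),
\begin{equation}\label{below}
v(\xi)\ge\sigma(1-|\xi-x|),\quad\xi\in\cB_r(x).
\end{equation}
Suppose that $0$ is not in the convex hull of $\Theta$. Then there is a vector $e$ with
$$
\kappa:=\min_{\theta\in\Theta}(-e\cdot\theta)>0.
$$
For small $h>0$, let $x_h=x+he$ and let $x_h+r\theta_h$ minimize $v$ on $\cB_r(x_h)$. Every cluster point of the unit vectors $\theta_h$ as $h\to0$ lies in $\Theta$. Thus $|he+r\theta_h|\le r-\kappa h+o(h)$, and \eqref{below} gives
$$
\frac{m(x_h,r)}{1-r}\ge\sigma\Big(1+\frac{\kappa h}{1-r}\Big)-o(h).
$$
Next, take $\theta\in\Theta$ with $e\cdot\theta=-\kappa$ and put $z=x+r\theta/2$. By \eqref{seg} and \eqref{top}, $v(z)\le\sigma(1-r/2)$. Also $t:=|z-x_h|=r/2+\kappa h+o(h)$, so
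$$
\frac{m(x_h,t)}{1-t}\le\sigma\Big(1+\frac{\kappa h}{1-r/2}\Big)+o(h).
$$
For small $h$ we have $t<r$, and the last two inequalities contradict Lemma \ref{super}$(ii)$. Hence $x^*$ is in the convex hull of the points $x^*+\theta$, $\theta\in\Theta$.

\smallskip
5. {\it The directions are normal.} Let $\theta\in\Theta$, and suppose that $\Om$ is a $C^1$ domain near $b=x^*+\theta$, with outer normal $\nu$ at $b$. Extend $u$ by zero and put $U_\rho(\xi)=u(b+\rho\xi)/\rho$. These functions are $1$-Lipschitz and solve
$$
\min\{|DU_\rho|-\rho U_\rho,\,-\Delta_\infty U_\rho\}=0\quad\text{in }(\Om-b)/\rho.
$$
Along a sequence $\rho\to0$ they converge locally uniformly to some $U\ge0$. This function vanishes outside the half-space $\{\xi\cdot\nu<0\}$. In the half-space it solves $\min\{|DU|,-\Delta_\infty U\}=0$, and therefore $\Delta_\infty U=0$.

Bhattacharya \cite{B} proved that a nonnegative infinity harmonic function in a half-space that vanishes continuously on the boundary is affine. So $U(\xi)=A(-\xi\cdot\nu)^+$ for some $A\ge0$. By \eqref{spoke} and \eqref{spokecone},
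$$
U(-\theta)=\tau,\qquad U(\xi)\le\tau+\tau|\xi+\theta|\quad\text{for }|\xi+\theta|\le\epsilon\tau.
$$
The first relation gives $A\,\theta\cdot\nu=\tau$, and the second gives $A\le\tau$. Hence $\theta=\nu$. All the points $x^*+\theta$ with $\theta\in\Theta$ are thus feet of $x^*$, and $x^*$ is a hub.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hubthm}]
Multiplying $u$ and $v$ by the same constant, we may assume that $\max u=1$. Let $w\ge v$ be given by Lemma \ref{patch}. Then $u\le w$ at every hub, so Proposition \ref{comparison} gives
$$
(1-\epsilon)u\le w\le\max\{v,s\}\quad\text{in }\Om.
$$
Let $\epsilon$ and $s$ tend to $0$.
\end{proof}

\begin{rem}
The theorem gives uniqueness in concrete nonconvex domains. Suppose that $\Om$ is a $C^1$ domain containing $B_R(0)$, and that $b\cdot\nu(b)>R$ at each boundary point with $|b|>R$. If a hub $x$ is the convex combination $\sum\mu_ib_i$ of its feet, then $\sum\mu_i\nu(b_i)=0$, and so $\sum\mu_i\,b_i\cdot\nu(b_i)=R$. Some foot therefore has $|b_i|=R$, which gives $x=0$. Hence the ground state is unique up to a factor.
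\end{rem}

\section{Generic uniqueness}
We now show that a generic domain has only one hub. The inradius is not normalized in this section.

For a bounded $C^1$ domain $\Om$ and $r>0$, let $H_r(\Om)$ be the set of $x\in\R^n$ for which there are $b_0,\dots,b_n\in\partial\Om$, not necessarily distinct, and $\mu_0,\dots,\mu_n\ge0$ such that
\begin{equation}\label{config}
b_i=x+r\nu(b_i),\qquad\sum_{i=0}^n\mu_i=1,\qquad\sum_{i=0}^n\mu_i\nu(b_i)=0.
\end{equation}
By Carath\'eodory's theorem, every hub belongs to $H_R(\Om)$.

\begin{lem}\label{sard}
If $\partial\Om$ is $C^\infty$, then $N=\{r>0:H_r(\Om)\ne\emptyset\}$ has Lebesgue measure zero.
\end{lem}

\begin{proof}
Consider the smooth function $F(x,b,\mu)=\sum_i\mu_i|x-b_i|^2$ on the manifold
$$
\R^n\times(\partial\Om)^{n+1}\times\Big\{\mu\in\R^{n+1}:\sum_i\mu_i=1\Big\}.
$$
At a point satisfying \eqref{config}, the derivative in $x$ vanishes because the normals are balanced. The derivative in $b_i$ vanishes because $x-b_i$ is normal to $\partial\Om$. The derivative in $\mu$ vanishes because the distances $|x-b_i|$ are equal. So $r^2$ is a critical value of $F$, and Sard's theorem applies.
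\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
1. The set $\mathcal E$ is open in the Banach space $C^\ell(\overline{\Om}_0;\R^n)$, so it is a Baire space. The inradius of $\Phi(\Om_0)$ is
$$
R(\Phi)=\max_{y\in\overline{\Om}_0}\ \min_{z\in\partial\Om_0}|\Phi(y)-\Phi(z)|,
$$
which is continuous in $\Phi$. Write $H(\Phi)=H_{R(\Phi)}(\Phi(\Om_0))$, and for $\eta>0$ let
$$
\mathcal U_\eta=\{\Phi\in\mathcal E:\diam H(\Phi)<\eta\}.
$$
If $\Phi_j\to\Phi$ in $\mathcal E$, the boundary points and their normals converge uniformly. Passing to the limit in \eqref{config} shows that any sequence $x_j\in H(\Phi_j)$ has a subsequence converging to a point of $H(\Phi)$. Hence $\mathcal U_\eta$ is open.

2. We show that $\mathcal U_\eta$ is dense. It suffices to approximate a $C^\infty$ embedding $\Phi$. Let $\Om=\Phi(\Om_0)$ have inradius $R$, and choose coordinates so that $B_R(0)\subset\Om$. On the compact set $Z=\partial\Om\cap\partial B_R(0)$ we have $b=R\nu(b)$. We can therefore choose $0\le\chi\in C^\infty_c(\R^n)$ with $\chi=1$ on $Z$ and
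\begin{equation}\label{near}
|b-R\nu(b)|<\eta/3,\quad b\in\partial\Om\cap\operatorname{supp}\chi.
\end{equation}
For small $t>0$ the map $\Psi_t(x)=(1+t\chi(x))x$ is a diffeomorphism of $\R^n$, and $\Psi_t\circ\Phi\to\Phi$ in $\mathcal E$ as $t\to0$. Let $R_t$ be the inradius of $\Om_t=\Psi_t(\Om)$.

We have $0\in\Om_t$ and $|\Psi_t(b)|>R$ for every $b\in\partial\Om$, so $R_t>R$. Since $R_t$ is continuous in $t$ and $R_0=R$, Lemma \ref{sard} provides arbitrarily small $t$ with $H_{R_t}(\Om)=\emptyset$.

Take such a $t$ and let $x\in H_{R_t}(\Om_t)$. Outside $\operatorname{supp}\chi$ the domains $\Om_t$ and $\Om$ coincide. Hence at least one of the boundary points in \eqref{config} is of the form $\Psi_t(b)$ with $b\in\operatorname{supp}\chi$. By \eqref{near}, $|x|\le\eta/3+o(1)$ as $t\to0$, uniformly in $x$. So $\Psi_t\circ\Phi\in\mathcal U_\eta$ when this $t$ is small enough.

3. The set $\bigcap_{j\ge1}\mathcal U_{1/j}$ is a dense $G_\delta$, and each of the corresponding domains has a single hub. Any two ground states agree at that point after multiplication by a constant, so they are proportional by Theorem \ref{hubthm}. The compactness theorem of \cite{JLM} quoted in the introduction gives existence, and it also gives the convergence of the whole family $u_p$.
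\end{proof}

\section{Nonuniqueness with one inscribed ball}
The two ground states in Theorem \ref{oneball} will be obtained from Perron's method, in the following form.

\begin{lem}\label{perron}
Assume $R=1$. Let $\underline u\not\equiv0$ be a subsolution and $\overline u$ a supersolution, with $0\le\underline u\le\overline u\le d$. Then there is a ground state $u$ with $\underline u\le u\le\overline u$.
\end{lem}

\begin{proof}
Let $u$ be the infimum of all supersolutions between $\underline u$ and $d$. These functions are $1$-Lipschitz, so $u$ is $1$-Lipschitz. It is a supersolution by \cite[Lemma 4.2]{CIL}, and it is positive by \eqref{harnack}.

Suppose that $\varphi$ touches $u$ from above at $x_0$, with $|D\varphi(x_0)|>\varphi(x_0)$ and $\Delta_\infty\varphi(x_0)<0$. Then $u(x_0)>\underline u(x_0)$, since $\underline u$ is a subsolution. In a small ball about $x_0$, replace $u$ by $\min\{u,\varphi+|x-x_0|^4-\eta\}$. For small $\eta>0$ the result is a supersolution between $\underline u$ and $d$ that is smaller than $u$ at $x_0$. This contradiction shows that $u$ is a subsolution.
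\end{proof}

When $R=1$, the function $d$ is a supersolution, because it is an infimum of the cones $|x-b|$, $b\in\partial\Om$, and $d\le1$. Each function $c\,(1-|x-x_0|)^+$ with $c>0$ is a subsolution, because test functions at the vertex have gradient of length at most $c$.

\begin{proof}[Proof of Theorem \ref{oneball}]
1. {\it The domain.} Write $x=(x_1,x')$. For small $\delta>0$, put
$$
a=\sqrt{1-4\delta^2},\qquad Q=\{0<x_1<1+a,\ |x'|<1\}.
$$
Let $Q'$ be the set of points of $Q$ at distance more than $1/4$ from the edges $\{x_1\in\{0,1+a\},\ |x'|=1\}$. Round these edges, and join $Q$ to the tangent ball $B_1(-e_1)$ by a smooth neck inside $B_\delta(0)$. In this way we obtain a $C^\infty$ domain $\Om$ with
\begin{equation}\label{sandwich}
B_1(-e_1)\cup B_{\delta/2}(0)\cup Q'\ \subset\ \Om\ \subset\ B_1(-e_1)\cup B_\delta(0)\cup Q.
\end{equation}
Since $\Om\subset\{|x'|<1\}$, we have $R=1$, and any unit ball in $\Om$ has center $te_1$ with $-1\le t\le a$. If $-1<t\le0$, the ball contains points $(t,x')$ with $|x'|$ close to $1$, which are not in $\Om$. If $0<t\le a$, it contains the points $(0,x')$ with $|x'|=\delta$, which are not in $\Om$ either. So the high ridge is $\{-e_1\}$.

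2. {\it The first ground state.} The function $2\delta(1-|x'|)$ is a supersolution. It is strictly larger than $d$ on $\Om\cap\{x_1=0\}$, where $d\le\delta$ and $|x'|<\delta$. Hence
$$
\overline u=\begin{cases}d,&x_1\le0,\\ \min\{d,\,2\delta(1-|x'|)\},&x_1>0\end{cases}
$$
is a supersolution. Lemma \ref{perron}, with $\underline u=(1-|x+e_1|)^+$, gives a ground state $u$ such that
$$
u(-e_1)=1,\qquad u(ae_1)\le2\delta.
$$

3. {\it A lower bound near the neck.} We claim that, with $c_0=e^{-32}/16$,
\begin{equation}\label{shield}
u(x)\ge c_0x_1,\quad x\in B_{3\delta}(0),\ x_1>0.
\end{equation}
We have $u(-\delta e_1/4)\ge\delta/4$. Consider the path that goes from $-\delta e_1/4$ to $4\delta e_1$ and then to $(4\delta,x')$. Its length is at most $8\delta$, and $d\ge\delta/4$ along it by \eqref{sandwich}. By \eqref{harnack}, $\log u$ decreases at rate at most $4/\delta$ along the path. So $u(4\delta,x')\ge e^{-32}\delta/4$. Since $d(4\delta,x')\ge4\delta$, the first inequality in \eqref{harnack} now gives \eqref{shield}.

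4. {\it The second ground state.} Let $w(x)=\frac{c_0}2(1-|x-ae_1|)^+$. For $|x|\ge2\delta$,
$$
w(x)\le\frac{c_0}2\big(1-|x-ae_1|^2\big)^+=\frac{c_0}2\big(4\delta^2-|x|^2+2ax_1\big)^+\le c_0\,x_1^+ .
$$
By \eqref{shield}, $w\le u$ in $\Om\cap\{2\delta\le|x|<3\delta\}$. Moreover $B_1(ae_1)\cap\{x_1>0\}\subset Q'$, so $w=0$ on $\partial\Om\setminus B_{2\delta}(0)$. Therefore
$$
\underline w=\begin{cases}u,&|x|<3\delta,\\ \max\{u,w\},&|x|>2\delta\end{cases}
$$
is a well defined subsolution that is continuous on $\overline\Om$, vanishes on $\partial\Om$ and is at most $1$. By Lemma \ref{cone}$(i)$, $\underline w\le d$. Lemma \ref{perron} gives a ground state $\tilde u$ between $\underline w$ and $d$, so
$$
\tilde u(-e_1)=1,\qquad\tilde u(ae_1)\ge c_0/2.
$$
If $\delta<c_0/4$, then $u$ and $\tilde u$ are linearly independent.
\end{proof}

\section{Failure of convergence}\label{limsec}
Finally, we prove Theorem \ref{nonconv}. The domain consists of two chambers of inradius $1$ joined by a thin neck. The eigenvalue $\lambda_p$ of a chamber detects how much of its boundary lies within distance about $1/p$ of the inscribed sphere. We arrange that the chamber with the smaller eigenvalue changes infinitely often as $p\to\infty$.

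\subsection{Two chambers}
Let $V=\{\pm1/\sqrt n\}^n\subset S^{n-1}$. Fix a smooth function $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Set
$$
t_j=2^{-j^2},\qquad h_j=2^{-j^3},\qquad p_j=\frac1{h_{j+1}},\qquad\phi_j(\theta)=h_j\,\chi\Big(\frac{\dist(\theta,V)}{t_j}\Big),
$$
and define on $S^{n-1}$
$$
\rho^+=1+\sum_{j\ge j_0,\ j\text{ even}}\phi_j,\qquad\rho^-=1+\sum_{j\ge j_0,\ j\text{ odd}}\phi_j.
$$
Here $j_0$ is so large that $t_{j_0}\le1/(4\sqrt n)$ and $\max\rho^\pm<\sqrt{1+1/n}$. Each $\phi_j$ with $j\ge j_0$ is smooth, and $\sum h_jt_j^{-l}<\infty$ for every $l$. So $\rho^\pm\in C^\infty(S^{n-1})$. Put
$$
K^\pm=\{\pm2e_1+r\theta:\ \theta\in S^{n-1},\ 0\le r<\rho^\pm(\theta)\},\qquad G^\pm=K^\pm\cup T_{1/4},
$$
where $T_\delta$ denotes the open $\delta$-neighborhood of the segment $[-2e_1,2e_1]$.

\begin{lem}\label{alternate}
For all large even $j$, $\lambda_{p_j}(K^+)<\lambda_{p_j}(G^-)$. For all large odd $j$, $\lambda_{p_j}(K^-)<\lambda_{p_j}(G^+)$.
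\end{lem}

\begin{proof}
The two cases have the same proof, so let $j$ be even and write $p=p_j$. We will show that
\begin{equation}\label{bounds}
\lambda_p(K^+)\le C\,t_j^{n-1}p^n,\qquad\lambda_p(G^-)\ge c\,t_{j-1}^{n-1}p^n,
\end{equation}
where $c,C>0$ denote constants independent of $j$. This suffices, since $t_j/t_{j-1}\to0$.

1. Use polar coordinates about the center of $K^+$. Let $\rho=1+\phi_j\le\rho^+$ and $w=(1-r/\rho(\theta))^+$. Then
$$
|Dw|^2\le\rho^{-2}(1+Ch_j^2/t_j^2).
$$
Since $p\,h_j^2/t_j^2\to0$, we have $|Dw|^p\le2\rho^{-p}$ for large $j$. Now $\rho=1+h_j$ outside a set of measure at most $Ct_j^{n-1}$, and $ph_j\ge2^{3j^2}$. Hence
$$
\int|Dw|^p\,dx\le C\big(t_j^{n-1}+(1+h_j)^{-p}\big)\le C\,t_j^{n-1}.
$$
Since $w\ge(1-r)^+$, we also have $\int w^p\,dx\ge c\,p^{-n}$. This proves the first bound in \eqref{bounds}.

2. Move the origin to the center of $K^-$ and let $w\in C_c^\infty(G^-)$. Suppose that for each $\omega$ in a set $\Sigma\subset S^{n-1}$, the ray from $x$ in direction $\omega$ meets the complement of $G^-$ within distance $L$. By H\"older's inequality,
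$$
|w(x)|^p\le\Big(\frac{p-1}{p-n}\Big)^{p-1}L^{p-n}\int_0^L|Dw(x+r\omega)|^p\,r^{n-1}dr,\quad\omega\in\Sigma.
$$
The first factor is bounded for $p\ge2n$. Integrating over $\Sigma$ gives
\begin{equation}\label{ray}
|w(x)|^p\le\frac{C\,L^{p-n}}{|\Sigma|}\int|Dw|^p\,dy.
\end{equation}

3. Let $|x|\le1/\sqrt n$, and choose $\theta_0\in V$ with $\theta_0\cdot x\ge|x|/\sqrt n$. If $\theta\in S^{n-1}$ and $|\theta-\theta_0|\le t_{j-1}$, then $\phi_i(\theta)=0$ for $i\le j-1$. Therefore
$$
\rho^-(\theta)\le1+\sum_{i\ge j+1}h_i\le1+2/p.
$$
The corresponding points $(1+2/p)\theta$ form a spherical cap outside $K^-$. This cap also misses $T_{1/4}$, because $\theta_0$ is at distance at least $1/\sqrt2$ from the $x_1$-axis. Since $|x|\le1/\sqrt2$, the cap subtends a solid angle at least $c\,t_{j-1}^{n-1}$ at $x$. Its points satisfy
$$
|(1+2/p)\theta-x|\le\frac2p+1-\theta\cdot x+\frac{|x|^2}2\le1+\frac2p-\frac{|x|}{4\sqrt n}.
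$$
So \eqref{ray} yields
\begin{equation}\label{inner}
|w(x)|^p\le C\,t_{j-1}^{1-n}\,e^{-cp|x|}\int|Dw|^p\,dy.
\end{equation}

4. Let $x\in\overline{G^-}$ with $|x|\ge1/\sqrt n$. The hemisphere $\{x+\theta:|\theta|=1,\ \theta\cdot x\ge0\}$ misses $\overline{K^-}$, because its points have norm at least $\sqrt{1+1/n}$. It is not contained in $\overline T_{1/4}$, because its width in the direction $e_2$ is at least $1$. Hence $B_1(x)$ meets the open set $\R^n\setminus\overline{G^-}$.

By compactness, there is $c>0$ such that $B_{1-c}(x)\setminus G^-$ contains a ball of radius $c$ for every such $x$. Then \eqref{ray} gives
\begin{equation}\label{outer}
|w(x)|^p\le C(1-c)^p\int|Dw|^p\,dy.
\end{equation}
Integrating \eqref{inner} and \eqref{outer} in $x$, we obtain $\int|w|^p\,dx\le C\,t_{j-1}^{1-n}p^{-n}\int|Dw|^p\,dx$. This is the second bound in \eqref{bounds}.
\end{proof}

\subsection{Passing to the limit}
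The gap in Lemma \ref{alternate} disappears when we take $p$-th roots and let $p\to\infty$. We must therefore compare eigenfunctions at finite $p$.

\begin{proof}[Proof of Theorem \ref{nonconv}]
1. Let $\psi_p^\pm$ be the positive minimizer of \eqref{Ray} in $G^\pm$ with maximum $1$. By \cite{JLM}, $\psi^-_{p_j}$ converges uniformly to a ground state $\psi^-$ of $G^-$ along a sequence of even $j$. Likewise, $\psi^+_{p_j}$ converges uniformly to a ground state $\psi^+$ of $G^+$ along a sequence of odd $j$. Both limits are positive at the origin, so we can fix $0<\delta<1/4$ with
\begin{equation}\label{delta}
\psi^\pm>4\delta\quad\text{on }\cB_\delta(0).
\end{equation}
Join $K^-$ to $K^+$ by a smooth neck, to obtain a $C^\infty$ domain $\Om$ with
$$
K^-\cup K^+\subset\Om\subset K^-\cup K^+\cup T_\delta.
$$
After passing to subsequences, the eigenfunctions $u_{p_j}$ of $\Om$ converge uniformly to a ground state $u^+$ along the even sequence and to a ground state $u^-$ along the odd sequence. Both limits have maximum $1$. We extend all these functions by zero to $\R^n$.

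2. The inradius $R$ of $\Om$ is at least $1$. By Lemma \ref{cone}$(i)$ and scaling, $u^+\le d/R\le\delta$ on $\{x_1=0\}$. Let $j$ be a large index in the even sequence, and write
$$
p=p_j,\quad u=u_p,\quad\psi=\tfrac12\psi_p^-,\quad\lambda=\lambda_p(\Om),\quad\mu=\lambda_p(G^-).
$$
By \eqref{delta}, $u\le\psi$ on $\{x_1=0\}$. By Lemma \ref{alternate}, $\lambda\le\lambda_p(K^+)<\mu$.

Let $f$ equal $(u-\psi)^+$ on $\{x_1<0\}$ and $0$ elsewhere, and put $E=\{f>0\}$. The function $f$ is continuous, belongs to $W^{1,p}(\R^n)$, and vanishes outside $\Om\cap\{x_1<0\}\subset G^-$. Hence $\psi+f\in W_0^{1,p}(G^-)$ and $u-f\in W^{1,p}_0(\Om)$. Use these two functions in \eqref{Ray}, and subtract the equalities satisfied by the minimizers $\psi$ and $u$. This gives
$$
\mu\int_E(u^p-\psi^p)\,dx\le\int_E\big(|Du|^p-|D\psi|^p\big)\,dx\le\lambda\int_E(u^p-\psi^p)\,dx.
$$
Since $\lambda<\mu$, the open set $E$ is empty.

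3. We have shown that $u_{p_j}\le1/2$ on $\{x_1\le0\}$ for large $j$ in the even sequence. So $u^+\le1/2$ on $\{x_1\le0\}$. In the same way, $u^-\le1/2$ on $\{x_1\ge0\}$. As both functions have maximum $1$, they are linearly independent variational ground states of $\Om$.
\end{proof}

The boundary of this domain touches its largest inscribed spheres to infinite order, and the oscillation in Lemma \ref{alternate} depends on that. Our results leave the following case undecided.

\begin{ques}
Does $u_p$ converge as $p\to\infty$ in every bounded domain with real analytic boundary?
\end{ques}

\end{document}
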